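\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\wt}[1]{\widetilde{#1}}

\title[Borsuk--Ulam for torsion-free groups]{Torsion-free profinite groups for which the Borsuk--Ulam theorem holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baum, D\k{a}browski and Hajac conjectured that a nonempty compact space $X$ with a free action of a nontrivial compact group $G$ admits no equivariant map $X*G\to X$. This is true for groups with torsion, and it was recently shown to be false for all torsion-free abelian profinite groups. We show that torsion is not the dividing line among profinite groups: for each prime $p$ we construct a torsion-free metabelian pro-$p$ group for which the conjecture holds. A fixed nontrivial central element of this group has a fixed point in every action on a cell-like compactum, and a periodic point in every action on a compact ANR.

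We also show that, among absolute Galois groups, the conjecture holds exactly for those of formally real fields.
\end{abstract}

\maketitle

\section{Introduction}
The problem is described in Sections~\ref{sec:motivation} and~\ref{sec:question}. Our theorems, with the ideas behind them, are in Sections~\ref{sec:intro1} and~\ref{sec:intro2}. Section~\ref{sec:summary} tabulates what is now known, Section~\ref{sec:earlier} compares our method with earlier work, and Section~\ref{sec:contents} lists the contents of the paper.

\subsection{}\label{sec:motivation}
The join of the sphere $S^n$ with the group $\Z/2$ is the sphere $S^{n+1}$. The Borsuk--Ulam theorem thus says that there is no equivariant map $S^n*\Z/2\to S^n$. In this form the statement makes sense for any compact group.

\begin{defn}
A compact Hausdorff group $G$ has the \emph{Borsuk--Ulam property} if there is no nonempty compact Hausdorff space $X$ with a free continuous $G$-action and a $G$-map $X*G\to X$. Here $G$ acts diagonally on the join.
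\end{defn}

Baum, D\k{a}browski and Hajac \cite[Conjecture 2.2]{BDH} conjectured that every nontrivial compact group has this property. It is the classical case of their noncommutative Borsuk--Ulam conjecture. Chirvasitu, L.~D\k{a}browski and Tobolski \cite{CDT} proved the conjecture for locally trivial actions, and showed that in general it would imply a weak form of the Hilbert--Smith conjecture.

\subsection{}\label{sec:question}
If a closed subgroup $H\subset G$ has the Borsuk--Ulam property, then so does $G$, because $X*H\subset X*G$. Cyclic groups of prime order have the property, and hence so do all compact groups with torsion (\cite{Dold}, \cite{Passer}). In October 2026, Chirvasitu and A.~D\k{a}browski \cite{CD} disproved the conjecture and settled the abelian case: a nontrivial compact abelian group lacks the property if and only if it is torsion-free and profinite.

A compact group that is not profinite contains a nontrivial closed connected abelian subgroup, so it has the property by their theorem. The groups left undecided by these results are the nonabelian torsion-free profinite groups. This leads to the following question.

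\begin{quote}
\emph{Does the conjecture hold for some torsion-free profinite group, or does the classification in the abelian case extend to all compact groups?}
\end{quote}

All the groups known to have the property from the results above inherit it from an abelian subgroup. By \cite{CD}, a torsion-free profinite group cannot do so.

\subsection{}\label{sec:intro1}
We answer this question by an explicit construction. Let us describe it informally. Terms in \emph{italics} are defined later.

A space with a map $X*G\to X$ is \emph{receptive}: every join power of $G$ maps to it. On the other hand, if $X$ is compact and free, a suitable virtual representation of $G$ is nilpotent in the $K$-theory of $X/G$. Together these facts give a uniform bound for the order of nilpotence of that representation on all compact manifolds with a flat $G$-bundle. We look for a group that violates the bound.

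For $G=\Z/p^m$, lens spaces of large dimension violate it. They are of no use for $G=\Z_p$, since their fundamental groups have no nontrivial homomorphism to $\Z_p$. We therefore replace spheres by flat manifolds with a free circle action. These have torsion-free fundamental groups, and yet their quotients by $\Z/p^m$ detect representations as well as lens spaces do, modulo a prescribed power of $p$. We take one such quotient for each $m$ and glue the pro-$p$ completions of the fundamental groups along a common central element. The gluing converges because in the $m$-th group it involves only the $p^m$-th power of that element.

The outcome is our main theorem (see Theorem~\ref{thm:main} for a more precise statement).

\begin{thm}\label{thm:intro1}
For each prime $p$ there exists a torsion-free, metabelian, metrizable pro-$p$ group $\cG$ such that $\cG$ and all of its open subgroups have the Borsuk--Ulam property.
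\end{thm}

By \cite{CD}, derived length two is the least possible. There are also examples with two topological generators (Corollary~\ref{cor:two}).

\subsection{}\label{sec:intro2}
The proof gives a fixed point theorem, of a kind that Smith theory provides for elements of order $p$.

\begin{thm}\label{thm:intro2}
The group $\cG$ has a central element $z$ of infinite order with the following properties.
\begin{enumerate}
\item In every action of $\cG$ on a cell-like compactum, $z$ has a fixed point.
\item In every action of $\cG$ on a nonempty compact metrizable ANR, $z^{p^j}$ has a fixed point for some $j\ge0$. In particular, no such action is free.
\end{enumerate}
\end{thm}

In the other direction, a short argument extends the counterexamples of \cite{CD} to a large class of nonabelian groups.

\begin{thm}\label{thm:intro3}
\begin{enumerate}
\item A closed subgroup of a product of profinite groups of finite cohomological dimension does not have the Borsuk--Ulam property.
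\item The absolute Galois group of a field $K$ has the Borsuk--Ulam property if and only if $K$ is formally real.
\end{enumerate}
\end{thm}

The group $\cG$ lies just outside this class. It is a central extension by $\Z_p$ of a product of groups of finite cohomological dimension (Corollary~\ref{cor:ext}).

\subsection{Summary of results}\label{sec:summary}
Table~\ref{table} collects the cases that are now decided. We do not obtain a necessary and sufficient algebraic condition for the Borsuk--Ulam property. For example, we do not know whether a torsion-free nilpotent profinite group can have it.

\begin{table}[htb]
\caption{The Borsuk--Ulam property}\label{table}
\begin{tabular}{|l|l|l|}
\hline
Compact group & Property & Reference\\
\hline\hline
with torsion & holds & \cite{Dold}, \cite{Passer}\\
not profinite & holds & from \cite{CD}\\
torsion-free, profinite, abelian & fails & \cite{CD}\\
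\hline
the torsion-free metabelian pro-$p$ group $\cG$ & holds & \S\ref{sec:proof}\\
a torsion-free pro-$p$ group on two generators & holds & \S\ref{sec:proof}\\
profinite, of finite cohomological dimension & fails & \S\ref{sec:cd}\\
absolute Galois group of a non-real field & fails & \S\ref{sec:cd}\\
\hline
\end{tabular}
\end{table}

\subsection{Relations to earlier work}\label{sec:earlier}
The idea of testing joins against flat bundles on aspherical manifolds is due to Bestvina and Edwards. It is carried out with tori in \cite{CDT}. Tori see only abelian subgroups, so they cannot suffice here.

The use of the $K$-theory of lens spaces to obstruct $\Z/p^m$-maps to free $\Z/p$-spaces is classical; see Bartsch \cite{Bartsch}, Stolz \cite{Stolz} and Meyer \cite{Meyer}. Euler classes in ordinary cohomology would not do, since a character of order $p$ of $\Z/p^m$ has Euler class of square zero when $m\ge2$.

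Our flat manifolds play the role of the aspherical spaces of Kan and Thurston \cite{KT}. Killing homology by a diagonal embedding is an idea familiar from the mitoses of Baumslag, Dyer and Heller \cite{BDyH}. Our version uses only cyclic shifts of $p$-power order, which keeps the groups metabelian and their pro-$p$ completions torsion-free.

The passage from null-homotopies to maps on joins (Lemma~\ref{lem:cone}) is standard; compare \cite{CP}. The shift map in the proof of Theorem~\ref{thm:intro3} follows the idea of null-homotopic equivariant shifts in \cite{CD}.

\subsection{}\label{sec:contents}
In Section~\ref{sec:joins}, we define receptive spaces. In Section~\ref{sec:flat}, we construct a tower of flat manifolds and show that its maps kill $K$-theory with finite coefficients, relative to the base tori. In Section~\ref{sec:K}, we deduce that the quotients of these manifolds detect representations. In Section~\ref{sec:group}, we define $\cG$ and state the main theorem, which is proved in Section~\ref{sec:proof}. Theorem~\ref{thm:intro2} is proved in Section~\ref{sec:fixed}, and Theorem~\ref{thm:intro3} in Section~\ref{sec:cd}.

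Throughout, $p$ is a fixed prime. Compact spaces are Hausdorff, and all maps and actions are continuous. ``Null-homotopic'' and ``contractible'' are meant non-equivariantly.

\section{Receptive spaces}\label{sec:joins}
We isolate the one consequence of a map $X*G\to X$ that we need. In this section $G$ is a compact group.

\subsection{Joins}
For nonempty compact $G$-spaces $X$ and $X'$, the join $X*X'$ is the quotient of $X\times[0,1]\times X'$ in which $X'$ is collapsed at $0$ and $X$ is collapsed at $1$. We write $G^{*n}$ for the join of $n$ copies of $G$. Its points are the formal convex combinations $\sum_{i=1}^n t_ig_i$.

\begin{lem}\label{lem:cone}
Let $f:X\to X'$ be a null-homotopic $G$-map, with $X$ compact and nonempty. Then $f$ extends to a $G$-map $X*G\to X'$.
\end{lem}
\begin{proof}
Let $(f_t)$ be a homotopy from $f_0=f$ to a constant map. Send $(x,t,g)$ to $g\,f_t(g^{-1}x)$. This is equivariant, independent of $g$ when $t=0$, and independent of $x$ when $t=1$.
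\end{proof}

\subsection{Definition and examples}
\begin{defn}
A $G$-space $X$ is \emph{receptive} if there is a $G$-map $G^{*n}\to X$ for every $n\ge1$.
\end{defn}

\begin{lem}\label{lem:receptive}
The following $G$-spaces are receptive:
\begin{enumerate}
\item a nonempty compact $G$-space $X$ with a $G$-map $X*G\to X$;
\item a contractible $G$-space;
\item each term of a sequence $X_0\leftarrow X_1\leftarrow\cdots$ of nonempty $G$-spaces and null-homotopic $G$-maps.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $n$, starting from orbit maps for $n=1$. For (1), take the composite $G^{*n}*G\to X*G\to X$. For (3), apply Lemma~\ref{lem:cone} to the composite $G^{*n}\to X_{i+1}\to X_i$. Claim (2) is the case of (3) in which all the maps are the identity.
\end{proof}

\begin{lem}\label{lem:test}
Let $Y$ be a closed connected manifold, with universal cover $\wt Y$ and group of deck transformations $\Gamma$. Let $\rho:\Gamma\to G$ be a homomorphism and $X$ a receptive $G$-space. Then there is a $\rho$-equivariant map $\wt Y\to X$.
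\end{lem}
\begin{proof}
Cover $Y$ by evenly covered open sets $O_1,\dots,O_n$. Choose a sheet $\wt O_i$ over each $O_i$, and a subordinate partition of unity $(t_i)$, which we pull back to $\wt Y$. For $y\in\wt Y$ over $O_i$, let $\gamma_i(y)\in\Gamma$ be the element with $y\in\gamma_i(y)\wt O_i$. Then $y\mapsto\sum_i t_i(y)\rho(\gamma_i(y))$ is a $\rho$-equivariant map $\wt Y\to G^{*n}$. Compose it with a $G$-map $G^{*n}\to X$.
\end{proof}

\section{A tower of flat manifolds}\label{sec:flat}
In this section and the next we fix an integer $k\ge1$. We construct flat manifolds $M_0,M_1,\dots$ with free actions of the circle $\T=\R/\Z$. Their key property is Proposition~\ref{prop:null}.

\subsection{Construction}\label{sec:construction}
\subsubsection{}
Define finite abelian $p$-groups $I_j$ by
\[
I_0=0,\qquad I_{j+1}=I_j\times\Z/q_j,\quad\text{where } q_j=p^{2k}|I_j|.
\]
Thus $I_j=\prod_{i<j}\Z/q_i$ is a quotient of $\Z^j$. The group $\Z^j$ acts on $I_j$ by translation, and hence on $\R^{I_j}$ by permuting the coordinates. This action fixes the vector $\one=(1,\dots,1)$. The group $\Lambda_j=\Z^{I_j}\rtimes\Z^j$ acts freely and properly on $\R^{I_j}\times\R^j$ by
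\[
(v,t)(x,s)=(v+t\cdot x,\ t+s).
\]
We let $M_j$ be the quotient. It is a closed flat manifold.

\subsubsection{}
The second projection induces a bundle $\pi_j:M_j\to B_j=\R^j/\Z^j$ with fiber $\T^{I_j}$. It has a section, given by $x=0$. The circle acts freely on $M_j$ by $\theta\cdot(x,s)=(x+\theta\one,s)$, and preserves the fibers.

Let $\mathrm{pr}:I_{j+1}\to I_j$ be the projection. The formula $(x,s)\mapsto(x\circ\mathrm{pr},(s,0))$ defines a $\T$-map
\[
\iota_j:M_j\to M_{j+1}
\]
covering the inclusion $B_j=B_j\times\{0\}\subset B_{j+1}$. Let $D_j$ be the mapping cylinder of $\pi_j$. It is a $\T$-space, and $\T$ fixes the subspace $B_j$ pointwise. We extend $\iota_j$ to a $\T$-map of pairs $(D_j,M_j)\to(D_{j+1},M_{j+1})$.

\subsection{$K$-theory with finite coefficients}\label{sec:h}
Let $K^*$ be complex $K$-theory of compact pairs, and put $h^*=K^*(-;\Z/p^k)$. This is a cohomology theory, with a natural exact sequence
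\[
K^i\xrightarrow{p^k}K^i\to h^i\to K^{i+1}\xrightarrow{p^k}K^{i+1}.
\]
In particular, the kernel of the reduction map $K^0\to h^0$ is $p^kK^0$, and all the groups $h^i$ are killed by $p^{2k}$.

\subsection{The maps of the tower}
\begin{prop}\label{prop:null}
The map $\iota_j^*:h^*(D_{j+1},M_{j+1})\to h^*(D_j,M_j)$ is zero.
\end{prop}

The proof occupies the rest of this section.

\subsubsection{Step 1}
Since $\pi_j$ has a section, $\pi_j^*$ is injective. The exact sequence of the pair therefore identifies $h^{*+1}(D_j,M_j)$ with the cokernel of $\pi_j^*:h^*(B_j)\to h^*(M_j)$, compatibly with $\iota_j$. It suffices to prove that
\begin{equation}\label{eq:goal}
\iota_j^*u\in\pi_j^*h^*(B_j)\quad\text{for all }u\in h^*(M_{j+1}).
\end{equation}

Write $I=I_j$ and $Q=\Z/q_j$, and put
\[
L=\pi_{j+1}^{-1}(B_j)=(\T^{I\times Q}\times\R^j)/\Z^j .
\]
This is the fiber product over $B_j$ of copies of $M_j$ indexed by $Q$. The map $\iota_j$ is the diagonal $\Delta:M_j\to L$ followed by the inclusion $\kappa:L\to M_{j+1}$. The manifold $M_{j+1}$ is the mapping torus of the cyclic shift $\tau:L\to L$ of the factors, so $\kappa\tau$ is homotopic to $\kappa$. Hence $v=\kappa^*u$ satisfies $\tau^*v=v$, and $\iota_j^*u=\Delta^*v$.

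\subsubsection{Step 2}
For $a\in Q$, let $\epsilon_a:L\to L$ be the map that replaces the $a$-th factor by zero. These maps are commuting idempotents. For a subset $A\subset Q$, define an idempotent endomorphism of $h^*(L)$ by
\[
P_A=\prod_{a\in A}(1-\epsilon_a^*)\prod_{a\notin A}\epsilon_a^* .
\]
We have $\sum_AP_A=1$. The same formula defines $P_A$ on $h^*(L')$ for any closed subspace $L'\subset L$ that is stable under all the $\epsilon_a$, compatibly with restriction.

\begin{lem}\label{lem:large}
If $|A|>|I|$, then $\Delta^*P_A=0$.
\end{lem}
\begin{proof}
For $A'\subset Q$, let $L_{A'}\subset L$ be the subspace on which the factors outside $A'$ are zero. It is stable under all the $\epsilon_a$, and $L_{A'}\cap L_{A''}=L_{A'\cap A''}$. If $|A'|\le|I|$, there is an element $a\in A\setminus A'$. The map $\epsilon_a$ is the identity on $L_{A'}$, so $P_A=0$ on $h^*(L_{A'})$.

The idempotent $P_A$ acts on the Mayer--Vietoris sequences of stable closed subspaces, and its images again form exact sequences. By induction on the number of subspaces, $P_A$ vanishes on the cohomology of any union of subspaces $L_{A'}$ with $|A'|\le|I|$. In particular it vanishes on $h^*(L')$, where $L'$ is the union of all of them.

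It remains to deform $\Delta$ into $L'$. Choose pairwise disjoint open arcs $J_a\subset\T$ for $a\in Q$, and maps $f_a:\T\to\T$ that are homotopic to the identity and zero outside $J_a$. Applying these homotopies in each coordinate deforms the diagonal $\T^I\to\T^{I\times Q}$ to the map
\[
(x_i)_{i\in I}\mapsto(f_a(x_i))_{(i,a)\in I\times Q}.
\]
The deformation commutes with permutations of $I$, so it gives a homotopy from $\Delta$ to a map $\Delta':M_j\to L$. Each $x_i$ lies in at most one of the arcs. Hence at each point at most $|I|$ of the factors of $\Delta'$ are nonzero, that is, $\Delta'(M_j)\subset L'$.
\end{proof}

\subsubsection{Step 3}
We have $\Delta^*v=\sum_A\Delta^*P_Av$. Conjugation by $\tau^*$ permutes the $P_A$ by translating $A$ by a generator of $Q$. Since $\tau\Delta=\Delta$ and $\tau^*v=v$, the term $\Delta^*P_Av$ depends only on the orbit of $A$ under translation by $Q$.

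The terms with $|A|>|I|$ vanish by Lemma~\ref{lem:large}. Suppose that $0<|A|\le|I|$. The stabilizer of $A$ in $Q$ acts freely on $A$. Its order is thus a power of $p$ that is at most $|I|$, and so it divides $|I|$. As $|Q|=p^{2k}|I|$, the size of the orbit of $A$ is divisible by $p^{2k}$. By Section~\ref{sec:h}, this orbit contributes zero to the sum.

Therefore $\Delta^*v=\Delta^*P_\emptyset v$. The composite of all the $\epsilon_a$ factors through the projection $L\to B_j$, so this class lies in $\pi_j^*h^*(B_j)$. This proves \eqref{eq:goal} and Proposition~\ref{prop:null}. \qed

\section{Representations detected by flat manifolds}\label{sec:K}
We now compare the quotients of the $M_n$ with lens spaces.

\subsection{Lens spaces}\label{sec:lens}
Let $R(C)$ denote the complex representation ring of a finite group $C$. If $C$ acts freely on a compact space $E$, forming associated vector bundles gives a ring homomorphism $R(C)\to K^0(E/C)$. It is natural for $C$-maps.

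Let $C\subset\T$ be the subgroup of order $q$, where $q$ is a power of $p$. Then $R(C)=\Z[\lambda]/(\lambda^q-1)$, where $\lambda$ is the standard character. Let $C$ act by $\lambda$ on the unit sphere $W\subset\C^\ell$. By \cite[Corollary 2.7.6]{Atiyah}, the homomorphism $R(C)\to K^0(W/C)$ is surjective, with kernel generated by $(1-\lambda)^\ell$. We have $(1-\lambda)^q\in pR(C)$. Hence, for $\ell=qk$, we obtain an isomorphism
\begin{equation}\label{eq:lens}
R(C)/p^k\xrightarrow{\ \cong\ }K^0(W/C)/p^k .
\end{equation}

\subsection{The comparison}
\begin{prop}\label{prop:detect}
Let $C\subset\T$ be a subgroup whose order $q$ is a power of $p$, and let $n\ge2qk$. Then the kernel of $R(C)\to K^0(M_n/C)$ is contained in $p^kR(C)$.
\end{prop}
\begin{proof}
Let $\ell=qk$ and $W$ be as in Section~\ref{sec:lens}. Give $W$ the structure of a finite free $C$-CW complex, with skeleta $\emptyset=W^{-1}\subset W^0\subset\dots\subset W^{2\ell-1}=W$. Write $\times_C$ for the quotient of a product by the diagonal action, and put
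\[
H(i,j)=h^0(W^i\times_CD_j,\ W^i\times_CM_j).
\]
Restriction and the maps $\iota_j$ give commuting maps $H(i,j)\to H(i',j')$ for $i'\le i$ and $j'\le j$.

The quotient of $W^i\times_CD_j$ by $(W^{i-1}\times_CD_j)\cup(W^i\times_CM_j)$ is a wedge of copies of $S^i\wedge(D_j/M_j)$, one for each orbit of $i$-cells. The exact sequence of a triple and excision therefore give exact sequences
\[
\bigoplus h^{-i}(D_j,M_j)\to H(i,j)\to H(i-1,j),
\]
compatible with the maps $\iota_j$. By Proposition~\ref{prop:null}, an element of $H(i,j)$ that maps to zero in $H(i-1,j)$ also maps to zero in $H(i,j-1)$. Starting from $H(-1,n)=0$, we see by induction on $i$ that the map $H(2\ell-1,n)\to H(i,n-1-i)$ is zero for $-1\le i\le2\ell-1$. In particular, with $n'=n-2\ell\ge0$,
\begin{equation}\label{eq:zero}
H(2\ell-1,n)\to H(2\ell-1,n')\quad\text{is zero.}
\end{equation}

Now let $e\in R(C)$ vanish in $K^0(M_n/C)$. Let $e_j\in h^0(W\times_CD_j)$ be the reduction of the class associated with $e$. By naturality for the projection $W\times M_n\to M_n$, the class $e_n$ vanishes on $W\times_CM_n$. Thus it lifts to $H(2\ell-1,n)$, and \eqref{eq:zero} shows that $e_{n'}=0$.

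A point of $B_{n'}$ is fixed by $C$, so it gives a $C$-map $W\to W\times D_{n'}$. Pulling back along this map, we find that $e$ vanishes in $h^0(W/C)$, and hence in $K^0(W/C)/p^k$. By \eqref{eq:lens}, $e\in p^kR(C)$.
\end{proof}

\section{The group $\cG$}\label{sec:group}
The purpose of this section is to define $\cG$ and to state the main theorem.

\subsection{Definition}
\subsubsection{}
For $m\ge1$, carry out the construction of Section~\ref{sec:construction} with $k=m$, and stop at the stage $n_m=2mp^m$. Denote the resulting objects $I_{n_m}$, $\Lambda_{n_m}$ and $M_{n_m}$ by $I(m)$, $\Lambda(m)$ and $M(m)$. Put
\[
V_m=\Z_p^{I(m)},\qquad T_m=\Z_p^{n_m},
\]
and let $\one_m\in V_m$ be the vector $(1,\dots,1)$. Since $I(m)$ is a finite $p$-group, the action of $\Z^{n_m}$ on $V_m$ extends to a continuous action of $T_m$.

\subsubsection{}
The group $T=\prod_mT_m$ acts continuously on $\wt V=\Z_p\times\prod_mV_m$. The action is trivial on $\Z_p$ and goes through $T_m$ on $V_m$. The set
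\[
S=\Bigl\{\bigl(-\textstyle\sum_mp^mc_m,\ (c_m\one_m)_m\bigr)\ \Big|\ (c_m)_m\in\prod_m\Z_p\Bigr\}
\]
is the image of a continuous homomorphism from a compact group. So it is a closed subgroup of $\wt V$, and $T$ fixes it pointwise.

\begin{defn}
We set $V=\wt V/S$ and $\cG=V\rtimes T$. We let $z\in V$ be the class of $(1,0)$, and $\cZ$ the closed subgroup generated by $z$.
\end{defn}

In the additive notation of $V$, we have $\one_m=p^mz$ for every $m$.

\begin{lem}\label{lem:structure}
The group $\cG$ is a torsion-free, metabelian, metrizable pro-$p$ group. The subgroup $\cZ$ is central and isomorphic to $\Z_p$, and
\[
\cG/\cZ\cong\prod_m\,(V_m/\Z_p\one_m)\rtimes T_m .
\]
\end{lem}
\begin{proof}
The groups $V$ and $T$ are metrizable abelian pro-$p$ groups, and $T$ fixes $z$. If an element of $S$ has the form $(a,0)$, then all the $c_m$ vanish, and so $a=0$. This gives an exact sequence
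\[
0\to\Z_p\xrightarrow{1\mapsto z}V\to\prod_mV_m/\Z_p\one_m\to0 .
\]
Each $V_m/\Z_p\one_m$ is a free $\Z_p$-module. Thus $\cG$ is an iterated extension of torsion-free groups, and all the claims follow.
\end{proof}

\subsection{Homomorphisms from fundamental groups}\label{sec:rho}
For $0\le j\le m$, let $C_{m,j}\subset\T$ be the subgroup of order $p^{m-j}$. The manifold $M(m)/C_{m,j}$ has fundamental group
\[
\Gamma_{m,j}=\bigl(\Z^{I(m)}+\Z\,p^{j-m}\one\bigr)\rtimes\Z^{n_m},
\]
and $\Gamma_{m,j}/\Lambda(m)=C_{m,j}$ is generated by the class of $p^{j-m}\one$.

The abelian group $\Z^{I(m)}+\Z\,p^{-m}\one$ is obtained from $\Z^{I(m)}$ by adjoining one generator, subject only to the relation that its $p^m$-th multiple is $\one$. Since $\one_m=p^mz$, there is a homomorphism
\[
\rho_m:\Gamma_{m,0}\to\cG
\]
that is given by the inclusions $\Z^{I(m)}\subset V_m$ and $\Z^{n_m}\subset T_m$ and sends $p^{-m}\one$ to $z$.

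\begin{lem}\label{lem:small}
For every open subgroup $N\subset\cG$, we have $\rho_m(\Lambda(m))\subset N$ for all sufficiently large $m$.
\end{lem}
\begin{proof}
The inverse images of $N$ in $\wt V$ and in $T$ are open in the product topologies. So they contain $V_m$ and $T_m$, respectively, for all large $m$.
\end{proof}

\subsection{The statement of the main theorem}
\begin{thm}\label{thm:main}
Let $U\subset\cG$ be an open subgroup, and let $j\ge0$ be such that $w=z^{p^j}$ belongs to $U$. Then $w$ has a fixed point in every compact receptive $U$-space.
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Let $X$ be a compact receptive $U$-space, and suppose that $w$ has no fixed point in $X$. We find a virtual representation that is nilpotent of bounded order on the manifolds $M(m)/C_{m,j}$. This will contradict Proposition~\ref{prop:detect}.

\subsection{The proof}
\subsubsection{Step 1}
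Let $x\in X$. Its stabilizer $U_x$ is closed and does not contain $w$. Hence there is an open normal subgroup $N_x\subset U$ such that $H_x=U_xN_x$ does not contain $w$.

The finite group $U/N_x$ acts on the Hausdorff space $X/N_x$, and the image of $x$ has stabilizer $H_x/N_x$. This image therefore has an $H_x$-invariant open neighborhood that is disjoint from its translates by the elements of $U\setminus H_x$. Taking the inverse image in $X$ of the union of all translates, we obtain a $U$-invariant open neighborhood of $x$ with a $U$-map to $U/H_x$.

By compactness, $X$ is covered by finitely many such sets $X_1,\dots,X_d$, with $U$-maps $X_i\to U/H_i$. Let $N$ be the intersection of the corresponding groups $N_x$. Put $F=U/N$ and $F_i=H_i/N$, and let $\bar w\in F$ be the image of $w$. Then $\bar w$ is central and lies in none of the $F_i$.

\subsubsection{Step 2}
The group $\langle\bar w\rangle$ is a nontrivial cyclic $p$-group. Let $\chi$ be a character of it of order $p$, and put
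\[
e=\Ind_{\langle\bar w\rangle}^F(1-\chi)\in R(F).
\]
Since $\bar w$ is central, the character of $e$ equals $[F:\langle\bar w\rangle](1-\chi)$ on $\langle\bar w\rangle$, and is zero elsewhere. Each $F_i\cap\langle\bar w\rangle$ is a proper subgroup of $\langle\bar w\rangle$, so it lies in the kernel of $\chi$. Thus $e$ restricts to zero in every $R(F_i)$. The value $\alpha$ of the character of $e$ at $\bar w$ is nonzero.

\subsubsection{Step 3}
The group $N$ is open in $\cG$. By Lemma~\ref{lem:small}, all large $m\ge j$ satisfy $\rho_m(\Lambda(m))\subset N$. Fix such an $m$, and write
\[
C=C_{m,j},\qquad\Gamma=\Gamma_{m,j},\qquad Y=M(m)/C .
\]
The group $\Gamma$ is generated by $\Lambda(m)$ and $p^{j-m}\one$, and $\rho_m(p^{j-m}\one)=w$. Hence $\rho_m(\Gamma)\subset U$. Moreover, the composite $\Gamma\to U\to F$ factors through a homomorphism $\phi:C\to F$ that sends a generator to $\bar w$. Let $e_Y\in K^0(Y)$ be the class associated with $\phi^*e\in R(C)$. It is the virtual flat bundle whose monodromy is the pullback of $e$ to $\Gamma$.

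We claim that $e_Y^d=0$. By Lemma~\ref{lem:test}, there is a $\rho_m$-equivariant map $\wt Y\to X$. The inverse image of $X_i$ is a $\Gamma$-invariant open set $\wt Y_i$. The images $Y_i\subset Y$ of these sets cover $Y$.

We have an equivariant map $\wt Y_i\to U/H_i$. Let $\wt Y_i'$ be the inverse image of the trivial coset, and put $\Gamma_i=\Gamma\cap\rho_m^{-1}(H_i)$. If $\Gamma$ is transitive on $U/H_i$, then $Y_i=\wt Y'_i/\Gamma_i$. In general, the equivariant map $\wt Y_i\to U/H_i=F/F_i$ is a reduction to $F_i$ of the structure group of the principal $F$-bundle over $Y_i$ defined by $\Gamma\to F$. Over $Y_i$, the vector bundle associated with a representation of $F$ therefore depends only on its restriction to $F_i$.

Choose compact sets $Y_i^0\subset Y_i$ that cover $Y$. By Step 2, $e_Y$ vanishes on $Y_i^0$, so it lifts to $K^0(Y,Y_i^0)$. The product of these $d$ lifts lies in $K^0(Y,Y)=0$. This proves the claim.

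\subsubsection{Step 4}
We have $n_m\ge2|C|m$. By Step 3 and Proposition~\ref{prop:detect} with $k=m$, the element $(\phi^*e)^d$ lies in $p^mR(C)$. Evaluating characters at a generator of $C$ that maps to $\bar w$, we find that $\alpha^d/p^m$ is an algebraic integer.

This holds for all large $m$, while $\alpha\ne0$ and $d$ do not depend on $m$. Taking norms from $\mathbb{Q}(\alpha)$ to $\mathbb{Q}$ gives a nonzero integer divisible by every power of $p$. This contradiction proves Theorem~\ref{thm:main}. \qed

\subsection{The Borsuk--Ulam property}
\begin{proof}[Proof of Theorem~\ref{thm:intro1}]
By Lemma~\ref{lem:structure}, $\cG$ has the stated algebraic properties. Let $U\subset\cG$ be an open subgroup, and let $X$ be a nonempty compact $U$-space with a $U$-map $X*U\to X$. Then $X$ is receptive by Lemma~\ref{lem:receptive}(1). For large $j$, the nontrivial element $z^{p^j}$ belongs to $U$, and it has a fixed point in $X$ by Theorem~\ref{thm:main}. So the action is not free.
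\end{proof}

\begin{cor}\label{cor:two}
There is a torsion-free pro-$p$ group with two topological generators that has the Borsuk--Ulam property.
\end{cor}
\begin{proof}
By a theorem of Chatzidakis \cite{Chatzidakis}, a pro-$p$ group $G$ with countably many open subgroups embeds in a pro-$p$ group on two generators in which every torsion element is conjugate to an element of $G$. Apply this to $\cG$, and recall that the property passes from a closed subgroup to the whole group.
\end{proof}

\section{Proof of Theorem~\ref{thm:intro2}: cell-like compacta and ANRs}\label{sec:fixed}
In each of the two cases we produce a compact receptive space and apply Theorem~\ref{thm:main}.

\subsection{}
Let $X$ be a nonempty compact metrizable $\cG$-space. Let $\Prob(X)$ be the space of Borel probability measures on $X$, with the weak$^*$ topology. It is a compact metrizable convex subset of a locally convex space, and hence an absolute retract by Dugundji's theorem. The group $\cG$ acts continuously on it. We regard $X$ as an invariant subspace by means of the Dirac measures $\delta_x$.

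\subsection{Cell-like compacta}
Recall that $X$ is \emph{cell-like} if, whenever it is embedded in an ANR, it contracts to a point in each of its neighborhoods.

\begin{proof}[Proof of Theorem~\ref{thm:intro2}(1)]
Suppose that $z$ has no fixed point in $X$. Since $\cG$ is compact, the closed invariant neighborhoods of $X$ in $\Prob(X)$ form a basis of neighborhoods. Let $X_0$ be one that contains no fixed point of $z$.

Suppose that a closed invariant neighborhood $X_i$ has been chosen. The space $X$ contracts in the interior of $X_i$, which is an ANR, so some neighborhood of $X$ also contracts there. We may thus choose a closed invariant neighborhood $X_{i+1}\subset X_i$ such that the inclusion is null-homotopic.

By Lemma~\ref{lem:receptive}(3), the compact space $X_0$ is receptive. This contradicts Theorem~\ref{thm:main} with $U=\cG$ and $j=0$.
\end{proof}

\subsection{Compact ANRs}
\begin{proof}[Proof of Theorem~\ref{thm:intro2}(2)]
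Let $r:O\to X$ be a retraction from an open neighborhood of $X$ in $\Prob(X)$. For an open subgroup $U\subset\cG$, put $\mu_x=\int_U\delta_{ux}\,du$, where $du$ is the Haar probability measure. As $U$ shrinks, $\mu_x-\delta_x$ tends to zero uniformly in $x$. So we may choose $U$ such that $O$ contains the segment from $\delta_x$ to $\mu_x$ for every $x$. The map $\beta:X\to X$ given by $\beta(x)=r(\mu_x)$ is then homotopic to the identity, and $\beta(ux)=\beta(x)$ for $u\in U$.

Fix $x_0\in X$. Let $E$ be the space of pairs $(x,\gamma)$, where $x\in X$ and $\gamma$ is a path in $X$ from $\beta(x)$ to $x_0$. It is the homotopy fiber of $\beta$, and so it is contractible. The group $U$ acts on $E$ by $u(x,\gamma)=(ux,\gamma)$, and the projection $E\to X$ is a $U$-map.

By Lemma~\ref{lem:receptive}(2), $E$ is a receptive $U$-space, and hence so is $X$. Now apply Theorem~\ref{thm:main} with any $j$ such that $z^{p^j}\in U$.
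\end{proof}

\section{Proof of Theorem~\ref{thm:intro3}: groups without the property}\label{sec:cd}
We say that a profinite group has finite cohomological dimension if its $\ell$-cohomological dimensions are bounded independently of the prime $\ell$.

\subsection{Groups of finite cohomological dimension}
\begin{prop}\label{prop:cd}
Let $G$ be a profinite group of finite cohomological dimension. Then there is a nonempty compact free $G$-space with a null-homotopic $G$-map to itself.
\end{prop}
\begin{proof}
The strict cohomological dimension exceeds the cohomological dimension by at most one \cite[I.3.2]{SerreCG}. We may thus fix $d\ge2$ such that $H^{d+1}(G,A)=0$ for every discrete $G$-module $A$.

For an open normal subgroup $N$, let $E_N$ be the realization of the simplicial set whose set of $i$-simplices is $(G/N)^{i+1}$. It is a contractible free $G/N$-complex with finite skeleta $E_N^i$. The space $E_N^d$ is $(d-1)$-connected, and $A_N=\pi_d(E_N^d)$ is a $G/N$-module. Let $o_N\in H^{d+1}(G/N,A_N)$ be the class of the obstruction cocycle for extending the identity of $E_N^d$ equivariantly to $E_N^{d+1}$.

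For an open normal subgroup $N'\subset N$ of $G$, the obstruction class of the projection $E_{N'}^d\to E_N^d$ is the inflation of $o_N$. The colimit of the groups $H^{d+1}(G/N',A_N)$ is $H^{d+1}(G,A_N)=0$. So we can choose $N'$, depending on $N$, for which the inflation vanishes. By equivariant obstruction theory \cite[II.3]{tomDieck}, the projection can then be modified on the $d$-cells so that it extends to a $G$-map $E_{N'}^{d+1}\to E_N^d$. Let
\[
f_N:E_{N'}^d\to E_N^d
\]
be the restriction of this extension. It is null-homotopic, because the inclusion of $E_{N'}^d$ in the $d$-connected complex $E_{N'}^{d+1}$ is null-homotopic.

The product $X=\prod_NE_N^d$ is a nonempty compact free $G$-space. The map $(x_N)_N\mapsto(f_N(x_{N'}))_N$ is a $G$-map $X\to X$. It is null-homotopic because each of its coordinates is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro3}(1)]
The conclusion of Proposition~\ref{prop:cd} passes to products of groups, by taking products of spaces and maps. It passes to closed subgroups by restricting the action. Lemma~\ref{lem:cone} then gives a $G$-map $X*G\to X$.
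\end{proof}

\begin{cor}\label{cor:ext}
In the central extension $1\to\cZ\to\cG\to\cG/\cZ\to1$, the middle group has the Borsuk--Ulam property and the other two do not.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:structure}, both $\cZ$ and $\cG/\cZ$ are products of groups obtained from $\Z_p$ by finitely many extensions. Such groups have finite cohomological dimension \cite[I.3.3]{SerreCG}.
\end{proof}

\subsection{Absolute Galois groups}
\begin{proof}[Proof of Theorem~\ref{thm:intro3}(2)]
By the theorem of Artin and Schreier, the absolute Galois group $G_K$ has torsion if and only if $K$ is formally real. In that case it has the Borsuk--Ulam property (Section~\ref{sec:question}).

Suppose that $K$ is not formally real. Then $K$ is the directed union of those finitely generated subfields $K_i$ in which $-1$ is a sum of squares. A separable closure of $K$ is the union of the separable closures of the $K_i$ inside it. Restriction therefore embeds $G_K$ as a closed subgroup of $\prod_iG_{K_i}$.

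The absolute Galois group of $K_i(\sqrt{-1})$ has cohomological dimension at most $t_i+2$, where $t_i$ is the transcendence degree of $K_i$ over its prime field \cite[II.2.2, II.4.2, II.4.4]{SerreCG}. The group $G_{K_i}$ is torsion-free, so it has the same cohomological dimension as this open subgroup \cite{SerreTop}. The claim now follows from part (1).
\end{proof}

\end{document}
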